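\documentclass[floatfix,aps,amsmath,amssymb,nofootinbib,10pt]{revtex4}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hc}{\hat{\chi}}
\newcommand{\he}{\hat{\eta}}
\newcommand{\rk}{\mathsf{k}}
\newcommand{\eb}{\mathsf{e}}

\begin{document}

\title{Testing the no-hair theorem to all orders in spin with stacked ringdowns}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The quasi-normal modes (QNMs) of a Kerr black hole (BH) are fixed by its mass and spin. Their spin dependence has been tested by freeing a few coefficients of a fitting formula. In this paper, we allow the hair of the first overtone to be any bounded analytic function of the spin, and we stack $N$ events whose individual parameters and population are unknown. We construct a test whose false alarm probability is controlled for every $N$ and every set of two-mode Kerr signals. For the Euclidean distribution of signal-to-noise ratios, it detects every such hair whose size exceeds a constant times $N^{-1/2}(\ln N)^{3/4}$. We also reconstruct the whole hair function with error of order $N^{-1/2}\ln N$. We prove that no method can improve either rate. By contrast, a spin-independent scatter of hairs cannot be resolved below $N^{-1/3}$. The results are analytic and use the exact Gaussian likelihood. No strain data are analyzed.
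\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

After two black holes (BHs) merge, the remnant settles down by radiating quasi-normal modes (QNMs)~\cite{Berti2009}. In general relativity (GR), the no-hair theorem implies that their frequencies $f_{\ell mn}$ and damping rates $\gamma_{\ell mn}$ depend only on the mass $M$ and dimensionless spin $\chi$ of the remnant. The mass sets the overall scale, and the spin dependence is described by fitting formulas~\cite{Berti2006,IsiFarr}.

To test this prediction, one adds deviation parameters (or hairs) to the fitting formulas. M.~Isi {\it et al.} rescaled the frequency and damping time of the $\{221\}$ mode of GW150914~\cite{Isi2019}. K.~Wang freed twelve coefficients of the formulas for this mode, one at a time, and found that the same event favors GR~\cite{Wang}. That work pointed to the stacking of events as the natural use of such hairs, and left open the hairs beyond order $\chi^4$. More recently, GW250114 has given $\delta f_{221}=0.09^{+0.29}_{-0.30}$~\cite{LVK250114} and, with a different method, $\delta f_{221}=-0.19^{+0.30}_{-0.18}$~\cite{Kumar}, both at the $90\%$ level. However loud it is, one event probes a hair at only one value of the spin.

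There are several ways to stack events. The parametrized ringdown spin expansion fits finitely many orders in $\chi$~\cite{Maselli,Carullo2021}. Hierarchical tests fit the mean and scatter of the deviations~\cite{IsiHier,GWTC4,GWTC5}, possibly with a power-law dependence on the mass~\cite{Payne}. Y.-F.~Wang looks for any dependence on the source through mutual information~\cite{YFWang}. L.~Passenger {\it et al.} reconstruct a deviation that is a smooth function of the total mass, treating the source parameters as known~\cite{Passenger}. As far as we know, none of these methods has a proven sensitivity to an arbitrary function of the spin. Two obstacles stand in the way. First, a bias in each event survives stacking, however small it is. Second, each spin is measured with an error, and regression on a variable with Gaussian errors generally converges only logarithmically~\cite{FanTruong}.

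In this paper, we remove both obstacles and find the best possible sensitivity to hairs of all orders, up to constant factors. The main observation is that the loud tail of a catalog undoes the blurring of the spins. An event with signal-to-noise ratio (SNR) $\rho$ resolves the spin to about $1/\rho$ and carries information of order $\rho^2$. Since SNRs are distributed as $\rho^{-4}$~\cite{Schutz}, the information on the $k$-th harmonic of the hair should be of order $N\int_k^\infty\rho^{-2}d\rho=N/k$. An analytic hair has about $\ln N$ relevant harmonics, so testing all orders should cost only powers of $\ln N$. We prove this below.

Our tools come from statistics. The gain from unequal measurement errors was studied in~\cite{Delaigle}, and the removal of Gaussian bias goes back to~\cite{Stefanski,Cheng}. Our test combines sample splitting~\cite{Wasserman,KimRamdas} with a betting score~\cite{Shafer}. The lower bounds use the methods of~\cite{Ingster,GillLevit}.

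The rest of the paper has three parts. In section~\ref{sec:model}, we define the hairs, the data and the population. In section~\ref{sec:results}, we state and derive our results. Section~\ref{sec:sum} contains a summary and the limitations. We set $c=G=1$ in the waveform, and reuse these letters for other quantities.

\section{Model}
\label{sec:model}

We keep the modes $\{220,221\}$ and write $\tilde\omega_n=2\pi f_{22n}+i\gamma_{22n}$. For a Kerr BH with redshifted mass $M$, we have $M\tilde\omega_n=\Omega_n(\chi)$. We assume that, on an open interval containing the spins of all remnants, the $\Omega_n$ are analytic and ${\rm Re}\,\Omega_0/{\rm Im}\,\Omega_0$ has a positive derivative. This is the usual statement that the fundamental mode determines $\{M,\chi\}$, and it holds for the fit of~\cite{Berti2006}. We generalize the Kerr relations to
\begin{equation}
M\tilde\omega_0=\Omega_0(\chi),\qquad M\tilde\omega_1=\Omega_1(\chi)+\eta(\chi).
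\end{equation}
The twelve hairs of~\cite{Wang} are the special case
\begin{equation}
\label{eq:twelve}
\eta=2\pi\Big[c_l\,\delta c_l\log(1-\chi)+\sum_{j=0}^4c_j\,\delta c_j\,\chi^j\Big]
+i\Big[d_l\,\delta d_l\log(1-\chi)+\sum_{j=0}^4d_j\,\delta d_j\,\chi^j\Big],
\end{equation}
where $c_l,c_j,d_l,d_j$ are the Kerr fitting coefficients~\cite{IsiFarr}.

Fix compact intervals of spin $J\subset I\subset I_+$, each in the interior of the next. The hair will be measured on $J$, through $\|\eta\|_J^2=\int_J|\eta|^2d\chi$. Let $\mathcal H$ be the set of functions that are holomorphic and bounded by $B$ within a complex distance $b$ of $I_+$. This class allows infinitely many orders in $\chi$, as well as the logarithm in Eq.~(\ref{eq:twelve}).

For each event we record $q\ge8$ strain samples, with signal
\begin{equation}
y_j={\rm Re}\sum_{n=0,1}\mathcal A_n e^{i\tilde\omega_nj\Delta t},\qquad j=0,\dots,q-1 .
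\end{equation}
The complex amplitudes $\mathcal A_n$ absorb the phases and angles. We call a signal admissible if $0<{\rm Re}\,\tilde\omega_n\Delta t<\pi$ and $0<\gamma_{220}<\gamma_{221}$. After whitening by a known invertible matrix $W$, the data are
\begin{equation}
X=s+Z,\qquad s=Wy,
\end{equation}
where $Z$ is standard normal in $\mathbb R^q$ and independent between events. This is the time-domain likelihood of~\cite{Carullo2019,IsiFarr}.

To discuss sensitivity, we take $N$ independent, identically distributed sources and write $\mathcal A_n=\rho a_n$ with $\rho\ge1$. We assume the following about the population.
\begin{itemize}
\item The spin lies in $I_+$, and $(M,a_0,a_1)$ lies in a known compact set on which $a_0a_1\neq0$. All signals with these parameters and $|\eta|\le B$ are admissible.
\item The joint density of $(\rho,\chi)$ is at most $C_0\rho^{-4}$. It is at least $C_0^{-1}\rho^{-4}$ when $\chi\in I$ and $\rho\ge\rho_0$.
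\end{itemize}
The population is otherwise unknown. We write $s=\rho\,h(\theta,\eta)$ with $\theta=(M,a_0,a_1,\chi)$. Since $h$ is smooth and nonzero on a compact set, $\rho$ is the SNR up to a bounded factor. We call the population regular if, given $\theta'=(\rho,M,a_0,a_1)$, the spin has a continuously differentiable density $\varpi$ that vanishes at the ends of $I_+$, with $\varpi$ and $\varpi'^2/\varpi$ uniformly bounded. A $\sin^2$ profile is an example. Regularity is needed only for the lower bounds.

Finally, we need to read the spin and the hair from a noiseless signal. We use Prony's method~\cite{BertiProny}. Given $x\in\mathbb R^q$, put $y=W^{-1}x$ and solve $y_{j+4}+\sum_{k=0}^3p_ky_{j+k}=0$, $j=0,\dots,3$, for the $p_k$. For an admissible signal, the matrix $(y_{j+k})$ has a Vandermonde factorization. It is therefore invertible exactly when $\mathcal A_0\mathcal A_1\ne0$, and then the roots of $z^4+\sum_kp_kz^k$ are $e^{i\tilde\omega_n\Delta t}$ and their conjugates.

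Let $U$ be the open set of $x$ on which this matrix is invertible, the roots form two non-real pairs of different moduli in $(0,1)$, and the pair of larger modulus has a quality factor in the Kerr range. On $U$, that pair gives a mass and a spin $\hc(x)$, and the other pair then gives a hair $\he(x)$. These functions are analytic and unchanged by positive rescaling of $x$. The set $U$ excludes the origin, contains all signals of our population, and
\begin{equation}
\label{eq:inv}
\hc(s)=\chi,\qquad \he(s)=\eta(\chi)\qquad\text{for every admissible signal }s\in U .
\end{equation}
Any better conditioned inverse with these properties can be used instead.

\section{Results}
\label{sec:results}

Below, $C$ and $c$ are positive constants that may change from line to line. They depend on the fixed quantities of section~\ref{sec:model} and on the chosen error probabilities, but not on $N$ or $\eta$. In Results 1 and 2 they are the same for all populations with the same bounds.

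\medskip
\noindent{\bf Result 1 (test).} {\it Let $0<\alpha,\alpha'<1$. The test in Eq.~(\ref{eq:test}) has the following properties.

(a) For any $N$ admissible Kerr signals, with arbitrary masses, spins and amplitudes, it rejects GR with probability at most $\alpha$. The overtones may be absent.

(b) There is a constant $T$ such that, for large $N$, it rejects GR with probability at least $1-\alpha'$ whenever $\eta\in\mathcal H$ and}
\begin{equation}
\label{eq:rate}
\|\eta\|_J\ge T\,\frac{(\ln N)^{3/4}}{\sqrt N}.
\end{equation}

\noindent{\bf Result 2 (measurement).} {\it For large $N$, the estimator $\tilde\eta$ defined below Eq.~(\ref{eq:gram}) satisfies, for all $\eta\in\mathcal H$,}
\begin{equation}
\E\|\tilde\eta-\eta\|_J^2\le C\,\frac{(\ln N)^2}{N}.
\end{equation}

\noindent{\bf Result 3 (limits of any method).} {\it Let the population be regular and known exactly, and let $N$ be large.

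(a) For every $\alpha'>0$ there is $T>0$ such that any test with false alarm probability $\alpha$ has detection probability at most $\alpha+\alpha'$ for some $\eta\in\mathcal H$ obeying Eq.~(\ref{eq:rate}).

(b) Any estimator has mean squared error at least $c(\ln N)^2/N$ on $J$ for some $\eta\in\mathcal H$.

(c) Suppose instead that each event has a random hair with $|\eta|\le B$, drawn independently of the source from a law symmetric under $\eta\to-\eta$. Then the detection probability of any test exceeds its false alarm probability by at most $C(N\,\E|\eta|^3)^{1/2}$.}
\medskip

Part (c) limits the scatter parameter of a hierarchical test that ignores the spin. Within such a model, a hair of zero mean can only be represented as scatter. Table~\ref{tab:rates} compares the rates.

\begin{table}[h]
\caption{Summary of the sensitivities reachable with $N$ events.}
\label{tab:rates}
\begin{tabular}{lll}
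\hline
Task & Size of the hair & Status\\
\hline
Detecting a spin-independent scatter & $N^{-1/3}$ & lower bound\\
Detecting any hair in $\mathcal H$ & $N^{-1/2}(\ln N)^{3/4}$ & attained and optimal\\
Measuring any hair in $\mathcal H$ & $N^{-1/2}\ln N$ & attained and optimal\\
\hline
\end{tabular}
\end{table}

\subsection{Removing the noise bias}

Put $L=\lceil\ln N\rceil$ and rescale the data to $x=X/L$. We use three smooth cutoffs with values in $[0,1]$:
\begin{itemize}
\item $w(x)$ equals $1$ on the compact set $\{r\,h(\theta,\eta):1\le r\le2,\ |\eta|\le B\}$, and is supported in a fixed compact set $\mathcal C\subset U$;
\item $\kappa(\chi)$ equals $1$ on $J$;
\item $\kappa_1(\chi)$ equals $1$ on the support of $\kappa$, and is supported in the interior of $I$.
\end{itemize}
We choose them so that all derivatives of order $j\le4L$ are bounded by $(CL)^j$. This is done by convolving an indicator function with $4L$ mollifiers of width $c/L$ and placing each derivative on a different mollifier~\cite{Hormander}. Functions containing a cutoff are extended by zero outside its support. The factor $w$ selects events with SNR of order $\ln N$. We assume that all such events are recorded. The others contribute nothing and need not be detected.

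Let $\nu_k=2\pi k/|I|$ and $\eb_k(\chi)=|I|^{-1/2}e^{i\nu_k\chi}$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(I)$, antilinear in the first argument. Let $\mathcal T$ be the span of the $\eb_k$ with $|k|\le K=AL$, and let $\Pi$ project onto it. The vector $\rk_\chi=\sum_{|k|\le K}\overline{\eb_k(\chi)}\,\eb_k$ satisfies $\langle\varphi,\rk_\chi\rangle=\overline{\varphi(\chi)}$ for $\varphi\in\mathcal T$.

The integer $A$ is fixed as follows. For $\eta\in\mathcal H$, put $\zeta=\kappa\eta$ and $\zeta_>=\zeta-\Pi\zeta$. Cauchy's estimate and Leibniz's rule give $|\zeta^{(j)}|\le B(C_1L)^j$ for $j\le4L$, where $C_1$ does not depend on $A$. The Fourier coefficients of $\zeta$ are thus at most $C(C_1L/|\nu_k|)^{4L}$. We take $A$ so large that $\nu_K\ge eC_1L$. Then, for $j\le2L$,
\begin{equation}
\label{eq:tail}
|\zeta_>^{(j)}|\le C(C_1L)^j\sum_{k>K}e^{-2L}(K/k)^{2L}\le CN^{-2}(C_1L)^j .
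\end{equation}

For a smooth, compactly supported function $F$ on $\mathbb R^q$, define
\begin{equation}
\D F=\sum_{j=0}^{L-1}\frac{(-Q)^jF}{j!},\qquad Q=\frac{\nabla^2}{2L^2}.
\end{equation}
Averaging over the noise in $x=s/L+Z/L$ applies the heat operator $e^{Q}$, which does not increase the supremum norm. Moreover,
\begin{equation}
\frac{d}{dt}\Big[e^{tQ}\sum_{j=0}^{L-1}\frac{(-tQ)^jF}{j!}\Big]=e^{tQ}\,\frac{Q(-tQ)^{L-1}F}{(L-1)!}.
\end{equation}
Integrating over $0\le t\le1$, we obtain for every fixed $s\in\mathbb R^q$
\begin{equation}
\label{eq:bias}
\big|\E\,\D F(x)-F(s/L)\big|\le\frac{\sup|Q^LF|}{L!}.
\end{equation}

To estimate such expressions, we say that $F$ has size $F_0$ at a point if all its derivatives of order $j\le2L$ there are bounded by $F_0(CL)^j$. The definition of $\D$ gives
\begin{equation}
\label{eq:size}
|\D F|\le CF_0,\qquad \frac{|Q^LF|}{L!}\le\frac{C^L}{L!}\,F_0 .
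\end{equation}
The factor $C^L/L!$ is smaller than any power of $1/N$ for large $N$. Sizes obey four rules.

(i) The size of a product of a fixed number of factors is the product of their sizes, by Leibniz's rule.

(ii) A function $Y$ that is holomorphic and bounded in a fixed complex neighborhood of $x$ has size $C(|Y(x)|+1/L)$. Indeed, its derivatives of order $1\le j\le 2L$ are at most $C^{j+1}j!\le C^{j+1}(2L)^{j-1}$.

(iii) If a function of the spin has size $F_0$ at $\hc(x)$, with $x\in\mathcal C$, then its composition with $\hc$ has size $CF_0$ at $x$. To see this, replace the function by its Taylor polynomial of degree $2L$, which is bounded by $F_0e^{CL|z-\hc(x)|}$ at a complex point $z$. Cauchy's estimate on a polydisc of radius $cj/L$ bounds the derivatives of order $j$ by $j!\,(L/cj)^jF_0e^{Cj}\le F_0(CL)^j$.

(iv) A trigonometric polynomial $\varphi$ of degree at most $2K$ has size $\varphi^\sharp=\sum_{j\ge0}(2\nu_{2K})^{-j}|\varphi^{(j)}|$. Parseval's identity, the Cauchy--Schwarz inequality and Taylor's formula give, respectively,
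\begin{equation}
\label{eq:sharp}
\|\varphi^\sharp\|\le2\|\varphi\|,\qquad \sup\varphi^\sharp\le C\sqrt L\,\|\varphi\|,\qquad \varphi^\sharp(\chi+u)\le e^{CL|u|}\varphi^\sharp(\chi).
\end{equation}

We apply these rules to $F=w\,\kappa(\hc)\,\overline{\varphi(\hc)}\,Y$ with $\varphi\in\mathcal T$. There are two cases: $Y=\he$, for which we put $Y_*=\sup_{I_+}|\eta|$, and $Y=\he-\eta(\hc)$, for which we put $Y_*=0$. Averaging over both the noise and the population, we claim that
\begin{equation}
\label{eq:var}
\E|\D F(x)|^2\le CL^{-5}\big(1+L^2Y_*^2\big)\|\varphi\|^2 .
\end{equation}
The rules give $|\D F(x)|\le C\varphi^\sharp(\hc(x))\,(|Y(x)|+1/L)$ on the support of $F$. Choose $\varrho>0$ so that the closed $\varrho$-neighborhood of $\mathcal C$ lies in $U$. The event $|Z|>\varrho L$ contributes at most $CLe^{-cL^2}\|\varphi\|^2$. Otherwise, $\D F(x)$ vanishes unless the segment from $s/L$ to $x$ lies in that neighborhood. In that case $\rho\ge cL$, and Eq.~(\ref{eq:inv}) gives $|\hc(x)-\chi|\le C|Z|/L$ and $|Y(x)|\le Y_*+C|Z|/L$. By Eq.~(\ref{eq:sharp}),
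\begin{equation}
|\D F(x)|\le C\varphi^\sharp(\chi)\,e^{C|Z|}\,(Y_*+1/L).
\end{equation}
The noise is independent of the source, and the sources with $\rho\ge cL$ have spin density at most $CL^{-3}$. Squaring and averaging proves Eq.~(\ref{eq:var}).

\subsection{The test}

Each event is summarized by a vector in $\mathcal T$,
\begin{equation}
\Psi_j=\D\Psi^0(x_j),\qquad \Psi^0=w\,\kappa(\hc)\,\he\,\rk_{\hc}.
\end{equation}
The two numbers $\beta=\sup\|Q^L\Psi^0\|/L!$ and $\Gamma=\sup\|\D\Psi^0\|$ depend only on the template. For large $N$, Eqs.~(\ref{eq:size}) and (\ref{eq:sharp}) give $\beta\le N^{-3}$ and $\Gamma\le C\sqrt L$.

We take $N$ even and divide the sources into two halves, independently of the data. The first half proposes a direction $\varphi=S/\|S\|$, where $S=\sum_{j\le N/2}\Psi_j$. If $S=0$, any unit vector is used. The second half tests this direction. With
\begin{equation}
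\xi_j={\rm Re}\langle\varphi,\Psi_j\rangle-\beta,\qquad \lambda=\min\Big\{\Big(\frac{L^5}{N}\Big)^{1/2},\ \frac1{2(\Gamma+\beta)}\Big\},
\end{equation}
we reject GR when
\begin{equation}
\label{eq:test}
\mathcal E=\prod_{j>N/2}(1+\lambda\xi_j)\ge\frac1\alpha .
\end{equation}

For an admissible Kerr signal, $\Psi^0(s/L)=0$. Indeed, either $s\notin U$ and $w(s/L)=0$, or $\he(s)=0$ by Eq.~(\ref{eq:inv}). Given the first half, Eq.~(\ref{eq:bias}) then shows that $\E\xi_j\le0$. The factors in $\mathcal E$ are conditionally independent and positive, so $\E\mathcal E\le1$. Markov's inequality proves Result 1(a).

Now suppose that there is a hair, and let $N$ be so large that $\lambda=(L^5/N)^{1/2}$. Define $p(\chi)$ by $\int p\,u\,d\chi=L^3\,\E[w(s/L)u(\chi)]$ for all bounded $u$. We have $w(s/L)=1$ for $L\le\rho\le2L$ and $w(s/L)=0$ for $\rho<cL$, so $c\le p\le C$ on $I$. By Eqs.~(\ref{eq:inv}) and (\ref{eq:bias}), $\E\Psi_j$ is within $\beta$ of $L^{-3}\Pi(p\zeta)$. Furthermore,
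\begin{equation}
\|\zeta\|\,\|\Pi(p\zeta)\|\ge{\rm Re}\langle\Pi\zeta,p\zeta\rangle\ge c\|\zeta\|^2-CN^{-2}\|\zeta\|,
\end{equation}
by Eq.~(\ref{eq:tail}). No smoothness of $p$ is needed here. Put $\mu=\lambda\,\E S$ and $t=\|\mu\|$. Since $\|\zeta\|\ge\|\eta\|_J$, Eq.~(\ref{eq:rate}) implies
\begin{equation}
\label{eq:t}
t\ge c\,(N/L)^{1/2}\|\eta\|_J\ge cTL^{1/4}.
\end{equation}

Let $V=1+L^2\sup_{I_+}|\eta|^2$ and $z=\lambda S-\mu$. By Eq.~(\ref{eq:var}), the component of $z$ along any unit vector has variance at most $CV$, so $\E\|z\|^2\le CVL$. Given the first half, the sum $\lambda\sum_{j>N/2}\xi_j$ has mean ${\rm Re}\langle\varphi,\mu\rangle-o(1)$ and variance at most $CV$. Likewise, $\lambda^2\sum_{j>N/2}\xi_j^2$ has mean at most $CV$. The inequalities of Chebyshev and Markov show that, with probability at least $1-\alpha'$,
\begin{equation}
\|z\|\le C\sqrt{VL},\qquad|\langle\mu,z\rangle|\le Ct\sqrt V,\qquad
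\sum_{j>N/2}(\lambda\xi_j-\lambda^2\xi_j^2)\ge{\rm Re}\langle\varphi,\mu\rangle-CV .
\end{equation}
We have $\varphi=(\mu+z)/\|\mu+z\|$, and $\ln(1+u)\ge u-u^2$ for $|u|\le1/2$. Hence, provided $t>C\sqrt V$,
\begin{equation}
\label{eq:power}
\ln\mathcal E\ge\frac{t^2-Ct\sqrt V}{t+C\sqrt{VL}}-CV .
\end{equation}

If $\|\eta\|_J\ge N^{-1/4}$, then $t\ge cN^{1/4}L^{-1/2}$ and $V\le CL^2$, so the right side diverges with $N$. If $\|\eta\|_J<N^{-1/4}$, the bound on $\eta'$ gives $\sup_J|\eta|\le C\|\eta\|_J^{2/3}\le CN^{-1/6}$. The two-constants theorem~\cite{Nevanlinna}, applied to the $b$-neighborhood of $I_+$ slit along $J$, gives $\sup_{I_+}|\eta|\le C(\sup_J|\eta|)^{c}$. Therefore $V\le2$ for large $N$. By Eq.~(\ref{eq:t}), the right side of Eq.~(\ref{eq:power}) is then at least $c\min\{TL^{1/4},T^2\}-C$, which exceeds $\ln(1/\alpha)$ for large $T$. This proves Result 1(b).

The same proof works if the hair of each event is multiplied by an unknown factor in a fixed interval $[a_-,1]$ with $a_->0$, correlated with the source in any way. The factor is absorbed into $p$, and the bound $Y_*$ remains valid. In particular, Result 1(b) covers hairs that scale as a power of the source-frame mass~\cite{Maselli}, over a bounded range of masses.

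\subsection{Measuring the hair}

We solve a least-squares problem in which both sides are corrected for the noise:
\begin{equation}
\label{eq:gram}
v=\frac{L^3}N\sum_{j=1}^N\Psi_j,\qquad
G=\frac{L^3}N\sum_{j=1}^N\D\big[w\,\kappa_1(\hc)\,\rk_{\hc}\rk_{\hc}^\dagger\big](x_j)+\Pi(1-\kappa_1)\Pi .
\end{equation}
The last term keeps the operator $G$ on $\mathcal T$ invertible, and it acts only where $\zeta=0$. We define $\tilde\eta$ as $G^{-1}v$ on $J$, with its modulus reduced to $B$ wherever it exceeds $B$. If $G$ is singular, we set $\tilde\eta=0$.

By Eqs.~(\ref{eq:bias}) and (\ref{eq:size}), $\E G$ differs by $o(1)$ in norm from $\Pi(\kappa_1p+1-\kappa_1)\Pi$, which is bounded below by a positive constant. The random part of each matrix element is an average of $N$ independent terms bounded by $CL^3$. By Hoeffding's inequality, all elements are within $c/L$ of their means except with probability $CL^2e^{-cN/L^8}$. The dimension is $2K+1\le CL$, so $\|G^{-1}\|\le C$ outside this exceptional event. The exceptional event is negligible because $|\tilde\eta-\eta|\le2B$.

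Using $\kappa_1\zeta=\zeta$, we find the identity
\begin{equation}
v-G\,\Pi\zeta=\frac{L^3}N\sum_j\D\big[w\,\kappa(\hc)\big(\he-\eta(\hc)\big)\rk_{\hc}\big](x_j)
+\frac{L^3}N\sum_j\D\big[w\,\kappa_1(\hc)\,\zeta_>(\hc)\,\rk_{\hc}\big](x_j)+\Pi(1-\kappa_1)\zeta_> .
\end{equation}
The last two terms have norm at most $CL^{7/2}N^{-2}$, by Eqs.~(\ref{eq:tail}) and (\ref{eq:size}). In the first term, the function in brackets vanishes on every true signal. By Eq.~(\ref{eq:bias}), the mean of this term is smaller than any power of $1/N$. By Eq.~(\ref{eq:var}) with $Y_*=0$, its total variance is at most
\begin{equation}
\frac{L^6}{N}\,(2K+1)\,CL^{-5}\le C\,\frac{L^2}N .
\end{equation}
Since $\zeta=\eta$ on $J$, we have $\|\tilde\eta-\eta\|_J\le\|G^{-1}\|\,\|v-G\,\Pi\zeta\|+\|\zeta_>\|$. This proves Result 2.

The functions $\log(1-\chi),1,\chi,\dots,\chi^4$ are linearly independent on $J$. If the hair has the form of Eq.~(\ref{eq:twelve}), projecting $\tilde\eta$ onto them therefore measures all twelve hairs at once, with errors $O(N^{-1/2}\ln N)$.

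\subsection{No method can do better}

We reveal $\theta'=(\rho,M,a_0,a_1)$ for every event, which can only help the observer. Let $\chi_J$ be the left end of $J$, put $K'=\lfloor|J|\ln N/(8\pi b)\rfloor$, and consider the real hairs
\begin{equation}
\eta=\sum_{k=K'+1}^{2K'}\vartheta_ku_k,\qquad u_k(\chi)=\Big(\frac2{|J|}\Big)^{1/2}\cos\frac{\pi k(\chi-\chi_J)}{|J|}.
\end{equation}
The $u_k$ are orthonormal on $J$ and bounded by $CN^{1/4}$ within a distance $b$ of $I_+$. Hence $\eta\in\mathcal H$ for large $N$ if all $|\vartheta_k|\le(K'/N)^{1/2}$.

We first bound the Fisher matrix $\mathsf F$ of one event at any such $\vartheta$. Given $\theta'$, the data have density $\int\varpi(\chi)\,g(Z)\,d\chi$, where $g$ is the standard normal density and $Z=X-s$. Let $\psi$ be a unit vector in the real span of the $u_k$. The score for a change of the hair in the direction $\psi$ is
\begin{equation}
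\ell_\psi=\E\big[\psi(\chi)\,s_\eta\cdot Z\,\big|\,X,\theta'\big],\qquad s_\eta=\frac{\partial s}{\partial\,{\rm Re}\,\eta}.
\end{equation}
Write $\psi=\Xi'$, where $\Xi$ is the corresponding sum of sines, so that $\|\Xi\|_J\le C/K'$. We integrate by parts in $\chi$ at fixed $X$. There is no boundary term, because $\varpi$ vanishes at the ends of $I_+$. With primes denoting total derivatives in $\chi$, this gives a second expression,
\begin{equation}
\ell_\psi=-\E\Big[\Xi(\chi)\Big(\frac{\varpi'}{\varpi}\,s_\eta\cdot Z+s_\eta'\cdot Z-s_\eta\cdot s'+(s_\eta\cdot Z)(s'\cdot Z)\Big)\,\Big|\,X,\theta'\Big].
\end{equation}
The vectors $s_\eta$, $s_\eta'$ and $s'$ have length at most $C\rho$. By periodicity and reflection symmetry, the norms of $\psi$ and $\Xi$ on $I_+$ are at most $C$ times their norms on $J$. Jensen's inequality, applied to the two expressions, gives $\E[\ell_\psi^2|\theta']\le C\min\{\rho^2,\rho^4/K'^2\}$. Averaging over $\rho$, we obtain
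\begin{equation}
\label{eq:fisher}
\|\mathsf F\|\le C\int_1^{K'}\frac{d\rho}{K'^2}+C\int_{K'}^\infty\frac{d\rho}{\rho^2}\le\frac C{K'} .
\end{equation}

For Result 3(b), give each $\vartheta_k$ an independent prior proportional to $\cos^2(\pi\vartheta_k/2\epsilon)$ on $[-\epsilon,\epsilon]$, with $\epsilon^2=K'/N$. This prior has information $\pi^2/\epsilon^2$. The van Trees inequality~\cite{GillLevit} bounds the average squared error from below by the inverse of the summed data and prior information. For each $\vartheta_k$, the bound is $(CN/K'+\pi^2/\epsilon^2)^{-1}\ge cK'/N$. Summing over $k$ and using Bessel's inequality gives $cK'^2/N$, as claimed.

For the other two parts, we need the likelihood ratio of a single source with hair $\eta$ against the same source without hair. Let $\delta s$ be the difference of the two signals and $\delta s_1$ its part linear in $\eta$. With $Z$ the noise under GR, the ratio is
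\begin{equation}
\label{eq:lin}
e^{Z\cdot\delta s-|\delta s|^2/2}=1+Z\cdot\delta s_1+r,\qquad \E r^2\le C\rho^4|\eta|^4\quad\text{if }\rho|\eta|\le1 .
\end{equation}
Indeed, the left side minus $1+Z\cdot\delta s$ has mean square $e^{|\delta s|^2}-1-|\delta s|^2$, while $|\delta s|\le C\rho|\eta|$ and $|\delta s-\delta s_1|\le C\rho|\eta|^2$.

For Result 3(a), take $\vartheta_k=\epsilon\sigma_k$ with independent random signs $\sigma_k$ and $\epsilon^2=\delta\sqrt{K'}/N$, where $\delta>0$ is a small constant. All these hairs have $\|\eta\|_J^2=\delta K'^{3/2}/N$ and $\sup_{I_+}|\eta|\le CN^{-1/2}(\ln N)^{5/4}$. We condition on $\rho\le N^{2/5}$ for all events. This changes every probability by $O(N^{-1/5})$, and it changes the bound in Eq.~(\ref{eq:fisher}) by at most a factor of $2$.

The likelihood ratio $\Lambda_\sigma$ of one observed event is the conditional mean of Eq.~(\ref{eq:lin}) under GR, given $X$ and $\theta'$. Thus $\Lambda_\sigma=1+\ell_\sigma+r_\sigma$, where $\ell_\sigma$ is the score at $\vartheta=0$ in the direction of this hair. Under GR,
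\begin{equation}
\E\,\ell_\sigma\ell_{\sigma'}=\epsilon^2\sigma^{\rm T}\mathsf F\sigma',\qquad N\,\E\,\ell_\sigma^2\le C\sqrt{K'},\qquad
N\,\E\,r_\sigma^2\le CN^{7/5}\sup_{I_+}|\eta|^4=O(N^{-1/2}).
\end{equation}
By the Cauchy--Schwarz inequality, $N\,\E(\Lambda_\sigma-1)(\Lambda_{\sigma'}-1)=N\epsilon^2\sigma^{\rm T}\mathsf F\sigma'+o(1)$, uniformly in the signs. Let $\bar\Lambda$ be the likelihood ratio of the whole catalog, averaged over the signs. Using $1+u\le e^u$, $\cosh u\le e^{u^2/2}$ and Eq.~(\ref{eq:fisher}), we find
\begin{equation}
\E\bar\Lambda^2=\E_{\sigma,\sigma'}\big(\E\Lambda_\sigma\Lambda_{\sigma'}\big)^N
\le(1+o(1))\,\E_\sigma e^{N^2\epsilon^4|\mathsf F\sigma|^2/2}\le(1+o(1))\,e^{C\delta^2}.
\end{equation}
For any test, the average detection probability exceeds the false alarm probability by at most $\frac12(\E\bar\Lambda^2-1)^{1/2}+o(1)$. This is less than $\alpha'$ for small $\delta$, which proves Result 3(a).

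For Result 3(c), reveal the spin as well, and consider the equal mixture of the hairs $\pm\eta$. The linear terms in Eq.~(\ref{eq:lin}) cancel. The squared Hellinger distance of one event from GR is therefore at most $C\min\{1,\rho^4|\eta|^4\}$, whose average over $\rho$ is at most $C|\eta|^3$. By convexity, any symmetric law gives at most $C\,\E|\eta|^3$. The squared Hellinger distance is subadditive over independent events, and its square root bounds the total variation distance. The claim follows.

\section{Summary and discussion}
\label{sec:sum}

We have extended the coefficient-by-coefficient test of the no-hair theorem~\cite{Wang} from twelve hairs, varied in turn, to all orders in spin varied together. With $N$ events, any hair in our analytic class can be detected down to a size of order $N^{-1/2}(\ln N)^{3/4}$ and measured with an error of order $N^{-1/2}\ln N$. Both rates are optimal. Truncating the spin expansion can thus save only logarithmic factors over the usual $N^{-1/2}$ scaling, whereas a hair treated as scatter is limited to $N^{-1/3}$. Unlike a Bayes factor, the score $\mathcal E$ needs no prior on the hairs or the sources, and $1/\mathcal E$ is a valid $p$-value under GR.

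These results concern the dependence on $N$, and they do not give a new numerical bound from GW150914 or GW250114. We have not optimized the constants. They grow when the overtone is weak or the spins are narrowly distributed, and simulations would be needed to find the catalog size at which the gain appears. The sensitivity also applies only on an interval of spins that the population covers. If the $\{220\}$ mode has hair as well, $M$ and $\chi$ must be read as the effective mass and spin defined by that mode~\cite{Pacilio}.

Finally, we have assumed Gaussian noise of known covariance and a signal made of exactly two modes. Our construction removes the bias caused by noise, but not the bias caused by omitted modes, nonlinear effects or an early start time. These would appear as hair, and they must be controlled at the same level before a rejection can be read as a violation of GR.

\end{document}
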